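\documentclass[11pt,leqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Rist}{Rist}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\SL}{SL}

\title[Grothendieck pairs over branch groups]{Grothendieck pairs over the Grigorchuk and Gupta--Sidki groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Grothendieck pair is an inclusion $G\le H$ of finitely generated residually finite groups that induces an isomorphism of profinite completions. We construct such pairs in which $G$ is the first Grigorchuk group and $H$ contains any prescribed group generated by a finite automaton over two letters. An analogous result holds for every finitely generated just infinite regular branch group that is not virtually torsion-free. It follows that the Grigorchuk group and all torsion multi-EGS groups are right, but not left, Grothendieck rigid. This answers a question of Jaikin-Zapirain and Lubotzky.
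\end{abstract}

\maketitle

\section{Introduction}

Let $G\le H$ be finitely generated residually finite groups. They form a \emph{Grothendieck pair} if the induced map $\widehat G\to\widehat H$ of profinite completions is an isomorphism. In 1970, Grothendieck \cite{Gro} asked whether, for finitely presented groups, this forces $G=H$. Proper pairs were first found by Platonov and Tavgen$'$ \cite{PT}, further ones in \cite{BL,Py}, and finitely presented ones by Bridson and Grunewald \cite{BG}. In these examples the smaller group is built for the purpose.

Here we start from a given group $G$ and look for $H$. Following Jaikin-Zapirain and Lubotzky \cite{JL}, a group is \emph{left Grothendieck rigid} if it is not the smaller member of a proper Grothendieck pair, and \emph{right Grothendieck rigid} if it is not the larger member of one. Free groups, surface groups and $S$-arithmetic groups are left rigid \cite[Cor.~1.2]{JL}. Subgroup separable groups, among them the first Grigorchuk group, are right rigid. The direct square of the free group of rank four is left but not right rigid, and \cite[Question~2]{JL} asks whether a group can be right but not left rigid.

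We settle the problem of left rigidity for the Grigorchuk group \cite{Gri80}, the Gupta--Sidki groups \cite{GS} and many other branch groups. The closest earlier result is due to Kionke and Schesler \cite{KS}, who constructed an amenable branch group that forms Grothendieck pairs with uncountably many non-amenable groups. They adjoin perfect groups of automorphisms along a path in the tree, which cannot be done inside a pro-$p$ completion. Among groups with pro-$2$ completion, Nekrashevych \cite{Nek} found uncountably many with the same completion, and Francoeur and Garrido \cite{FG} used elements of infinite order to find proper profinitely dense subgroups in some non-torsion relatives of the Grigorchuk group. Grothendieck's problem and explicit elements of the completion of the Grigorchuk group are also discussed in \cite{AHKS}.

For a prime $p$, let $W$ be the infinitely iterated wreath product of $C_p$, acting on the $p$-adic tree $T$. Thus $W=\Aut(T)$ when $p=2$. The remaining terminology is recalled in Section~2. We prove the following.

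\begin{theorem}\label{thm:main}
Let $G$ be a finitely generated just infinite regular branch group, and let $p$ be a prime such that every subgroup of finite index in $G$ has an element of order $p$. Let $L\le W$ be a finitely generated group of finite-state automorphisms. Then there is a Grothendieck pair $G\le H$ such that $L$ embeds in $H$.
\end{theorem}

Only finitely many primes occur as orders of automorphisms of a regular rooted tree, so a suitable $p$ exists precisely when $G$ is not virtually torsion-free. We do not assume the congruence subgroup property. In fact the branch structure enters only through the hypothesis of the next, more general, statement.

\begin{theorem}\label{thm:abstract}
Let $G$ be a finitely generated residually finite group. Suppose that $G$ has a subgroup $K$, generated by finitely many elements of order $p$, such that $K\wr C_p$ embeds in the derived subgroup $K'$. Then the conclusion of Theorem~\ref{thm:main} holds for $G$ and every finitely generated group $L\le W$ of finite-state automorphisms.
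\end{theorem}

The multi-EGS groups \cite{KT,TU} act on the $p$-adic tree, for $p$ odd, and include the Gupta--Sidki groups and Pervova's groups \cite{Per07}. For the torsion groups in this class, and for the Grigorchuk group with $p=2$, we obtain an answer to the question above.

\begin{corollary}\label{cor:rigid}
Let $G$ be the first Grigorchuk group or a torsion multi-EGS group.
\begin{enumerate}
\item[(i)] The group $G$ is right, but not left, Grothendieck rigid.
\item[(ii)] For each $r\ge 2$ there is a Grothendieck pair $G\le H$ such that $H$ contains the principal congruence subgroup of level $p$ in $\SL_r(\mathbb Z)$.
\end{enumerate}
\end{corollary}

In particular, a torsion group of intermediate growth \cite{Gri84} forms a Grothendieck pair with a group that has non-abelian free subgroups and infinite Kazhdan subgroups.

Some restriction on $L$ in Theorem~\ref{thm:main} is necessary. In contrast with the examples in \cite{KS}, we have:

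\begin{proposition}\label{pro:countable}
If $G$ is a finitely generated residually finite group and $\widehat G$ is a pro-$p$ group, then up to isomorphism there are only countably many Grothendieck pairs $G\le H$.
\end{proposition}

Our starting point is the work of Thillaisundaram and Uria-Albizuri \cite{TU}, which extends that of Pervova \cite{Per07}. They study groups with directed generators along several paths, and show that such generators can be related in every congruence quotient while remaining independent in the abelianisation \cite[Lem.~4.1]{TU}. So adjoining a directed element of $\widehat G$ to $G$ tends to create new finite quotients. We prevent this with a version of their basic computation, that the commutator of two elements lives where their supports overlap (compare \cite[Lem.~3.4]{TU}, and the embedding theorems of \cite{NN,BE}). Our directed elements are products of commutators of elements spread along two subtrees that meet in a single path. Each of the latter elements is in turn determined, in every finite quotient, by a linear equation whose coefficients lie in the group generated by $G$ and the directed elements. This equation uses a period prime to $p$, in the spirit of \cite{FG}. Since $K\wr C_p$ embeds in $K'$, finitely many elements suffice for both steps. Finally, we reach arbitrary automata by Bennett's device of computing and then erasing an auxiliary register \cite{Ben}.

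\medskip

\emph{Organisation.} Section 2 fixes notation and introduces the Grothendieck hull of a group. In Section 3 we reduce Theorem~\ref{thm:main} to Theorem~\ref{thm:abstract} and set up infinite products in the completion. Section 4 contains the main construction. Theorem~\ref{thm:abstract} and Corollary~\ref{cor:rigid} are proved in Section 5, and Proposition~\ref{pro:countable} in Section 6.

\section{Background material}

Groups act on the right, and we write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$. The set of finite words over an alphabet $A$ is denoted by $A^*$, and the empty word by $\varnothing$. Two words are \emph{incomparable} if neither is a prefix of the other.

\subsection{Automorphisms of rooted trees}
Let $X=\mathbb F_p$, so that $X^*$ is the vertex set of $T$. The group $W$ consists of the maps $l\colon X^{\mathbb N}\to X^{\mathbb N}$ of the form
\begin{equation}\label{eq:labels}
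(z^l)_n=z_n+\lambda_n(z)\qquad (n\ge 1),
\end{equation}
where $\lambda_n(z)$ depends only on $z_1,\ldots,z_{n-1}$. It is a pro-$p$ group. The elements that change only the first $n$ letters form a subgroup $W_n$, which acts on $X^n$ as the $n$-fold iterated wreath product of $C_p$. The union $W_\infty$ of the groups $W_n$ is dense in $W$.

The \emph{section} $l_v$ of $l$ at $v\in X^*$ is given by $(vz)^l=v^lz^{l_v}$. The automorphisms with finitely many sections are called \emph{finite-state}, and they form a subgroup. Note that $\lambda_n(z)$ is determined by the section of $l$ at $z_1\cdots z_{n-1}$.

Now let $G$ act faithfully on a regular rooted tree of any degree, transitively on each level. The rigid stabiliser $\Rist_G(v)$ consists of the elements supported on the subtree rooted at $v$, and $\Rist_G(n)$ is the product of these groups over the $n$th level. The group $G$ is \emph{regular branch} if it contains the sections of its elements and has a subgroup $R$ of finite index such that, for every vertex $v$, the copy of $R$ acting on the subtree at $v$ lies in $R$. Such a group is not virtually abelian, and each of its non-trivial normal subgroups contains $\Rist_G(n)'$ for all large $n$; see \cite[Thm.~5.2 and Lem.~5.3]{BGS}. An infinite group is \emph{just infinite} if each non-trivial normal subgroup has finite index.

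\subsection{The Grothendieck hull}
Let $G$ be finitely generated and residually finite. We call a finitely generated group $H$, with $G\le H\le\widehat G$, \emph{admissible} if $\phi(H)=\phi(G)$ for every homomorphism $\phi$ from the abstract group $H$ to a finite group. The \emph{Grothendieck hull} $\Gr(G)$ is the union of all admissible subgroups of $\widehat G$.

\begin{lemma}\label{lem:hull}
Let $G$ and $E$ be finitely generated residually finite groups.
\begin{enumerate}
\item[(i)] If $H\le \widehat G$ is admissible, then $G\le H$ is a Grothendieck pair. Up to isomorphism, every Grothendieck pair with smaller member $G$ arises in this way.
\item[(ii)] The set $\Gr(G)$ is a subgroup, and each of its finite subsets lies in an admissible subgroup.
\item[(iii)] If $\rho\colon E\to G$ is a homomorphism, then $\widehat\rho(\Gr(E))\le\Gr(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Admissibility says that $\widehat G\to\widehat H$ is onto. The inclusion $H\le\widehat G$ extends to a left inverse $\widehat H\to\widehat G$, so the map is also injective. Conversely, a Grothendieck pair gives an embedding $H\le\widehat H\cong\widehat G$ with admissible image.

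(ii) Two admissible subgroups generate an admissible subgroup.

(iii) If $H\le\widehat E$ is admissible, then so is $\langle G,\widehat\rho(H)\rangle$, because $\widehat\rho(H)$ and $\rho(E)$ have the same image in each of its finite quotients.
\end{proof}

\section{Groups containing their own wreath products}

\subsection{Branching subgroup}
The following result reduces Theorem~\ref{thm:main} to Theorem~\ref{thm:abstract}.

\begin{proposition}\label{pro:branch}
Let $G$ and $p$ be as in Theorem~\ref{thm:main}. Then $G$ has a subgroup $K$, generated by finitely many elements of order $p$, such that $K\wr C_p$ embeds in $K'$.
\end{proposition}

\begin{proof}
Let $R$ be as in Section 2.1, with normal core $R_0$. As $G$ is just infinite and not virtually abelian, the subgroup $R_0'$ has finite index. Let $K$ be generated by the elements of order $p$ in $R_0'$. Then $K$ is non-trivial and normal in $G$, so it has finite index and is generated by finitely many of these elements.

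Likewise $K'$ has finite index, and hence contains an element $a$ of order $p$. Choose a vertex $v$ moved by $a$, at a level $n$ with $\Rist_G(n)'\le K'$. Since $K\le R'$, the copy of $K$ acting on the subtree at $v$ lies in $\Rist_G(v)'\le K'$. Together with $a$, it generates a group isomorphic to $K\wr C_p$.
\end{proof}

\subsection{Infinite products}\label{sec:products}
Let $E$ be a finitely generated residually finite group, let $Q$ be a transitive permutation group on a finite set $A$ with $|A|\ge2$, and suppose that we are given a homomorphism
\[
E\wr_A Q\longrightarrow E'.
\]
We use the same symbol for an element of $Q$ and its image. For $x\in A$ and $k\in E$, let $x*k$ be the image of the element of the base group with the single entry $k$ at $x$. For words we set $\varnothing*k=k$ and $xv*k=x*(v*k)$. Then
\begin{equation}\label{eq:rules}
[v*k,\,w*k']=1\quad\text{for incomparable $v,w$},\qquad (x*k)^\alpha=x^\alpha*k\quad\text{for }\alpha\in Q.
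\end{equation}
Iteration gives homomorphisms $E\wr_{A^n}Q_n\to E'$, where $Q_n$ is the $n$-fold iterated wreath product of $Q$. The image of $Q_n$ is generated by the elements $v*\alpha$ with $|v|<n$ and $\alpha\in Q$. The images
\[
E_n=\prod_{v\in A^n}v*E
\]
of the base groups form a descending chain.

The next lemma plays the role of the description of the profinite completion in \cite[Thm.~1.1]{TU}.

\begin{lemma}\label{lem:converge}
Every subgroup of finite index in $E$ contains $E_n$ for some $n$.
\end{lemma}

\begin{proof}
Let $N$ be normal of finite index. If $|Q_n|>|E:N|$, then some non-trivial $\alpha\in Q_n$ has its image in $N$. Choose $v\in A^n$ moved by $\alpha$. For $k,k'\in E$,
\[
v*[k^{-1},k']=[[v*k,\alpha],\,v*k']\in N.
\]
By transitivity, $N$ contains $w*E'$ for all $w\in A^n$. As $E_1\le E'$, we get $E_{n+1}\le N$.
\end{proof}

Consequently every product $c_0c_1c_2\cdots$ with $c_n\in E_n$ converges in $\widehat E$. All infinite products below are of this form, and have commuting factors. The endomorphisms $k\mapsto v*k$ extend continuously to $\widehat E$, where (\ref{eq:rules}) remains valid.

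Now let $K\le G$ be as in Theorem~\ref{thm:abstract}, and apply the above to the embedding $K\wr_XC_p\to K'$. In this case we write $\iota_v(k)$ in place of $v*k$. The iterated embeddings identify $W_\infty$ with a subgroup of $K'$, in such a way that $\iota_v(g)$, for $g\in W_\infty$, acts as $g$ on the subtree at $v$ and trivially elsewhere.

\begin{lemma}\label{lem:W}
The inclusion $W_\infty\le G$ extends to a continuous embedding $W\le\widehat G$.
\end{lemma}

\begin{proof}
An element of $W_\infty$ that fixes the $n$th level lies in $K_n$. By Lemma~\ref{lem:converge}, the inclusion therefore extends to a continuous homomorphism $W\to\widehat G$. Its kernel meets $W_\infty$ trivially, as $G$ is residually finite. Suppose that an element $l$ of the kernel moves a vertex $v$, and choose non-commuting $g,g'\in W_\infty$ supported on the subtree at $v$. Then $[[g,l],g']=[g^{-1},g']$ is a non-trivial element of $W_\infty$ in the kernel, a contradiction.
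\end{proof}

\section{Directed elements in the hull}

Throughout this section, $E$ is a residually finite group generated by finitely many elements of order $p$, and we fix a homomorphism
\[
E\wr_AW_6\longrightarrow E',\qquad\text{where }A=X^6.
\]
We use the notation of Section~\ref{sec:products}.

Reading letters as digits in base $p$, least significant first, we identify $A$ both with $(\mathbb Z/p^2\mathbb Z)^3$ and with $\mathbb Z/p^6\mathbb Z$. The translations of either group lie in $W_6$. Let $e_1,e_2,e_3$ be the standard basis of the first group, and let $\alpha_i$ be translation by $e_i$. Let $\alpha_0$ be translation by $1$ in the second group, and put $e_0=e_1$. For $0\le i\le 3$ we then have $0^{\alpha_i}=e_i$. Let $Y_i$ be the orbit of $0$ under $\langle\alpha_i\rangle$. Thus $Y_0=A$, while $Y_i=\langle e_i\rangle$ has $p^2$ elements for $i\ge1$.

For $0\le i\le 3$ and $k\in E$ we define
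\[
d_i(k)=\prod_{n\ge0}0^ne_i*k,\qquad \beta_i=d_i(\alpha_i),\qquad \tau_i=\alpha_i\beta_i,
\]
where $0^n$ is the word consisting of $n$ zeros. Each $d_i$ is a homomorphism $E\to\widehat E$, and we regard its values as elements directed along the path $00\cdots$.

Finally, let $Z_i$ be the centraliser in $E$ of $\alpha_i$ and of all the subgroups $y*E$ with $y\in Y_i$. If $c,c'\in Z_i$ and $v,w\in Y_i^*$ are distinct, then $v*c$ and $w*c'$ commute. For incomparable words this is (\ref{eq:rules}), and for comparable words it follows from the definition of $Z_i$.

\subsection{A periodic set of words}
Here we fix $i\in\{0,1,2,3\}$ and omit it from the notation. Put $N=|Y|$, and note that $N\equiv1$ modulo $p+1$.

\begin{lemma}\label{lem:cycle}
There is a permutation $v\mapsto v^\tau$ of $Y^*$ such that $(v*c)^\tau=v^\tau*c$ for all $c\in Z$. It acts on each $Y^n$ as a single cycle, and for $n\ge1$ its $N^{n-1}$th power maps $0^n$ to $0^{n-1}e$.
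\end{lemma}

\begin{proof}
Let $\alpha$ and $\beta$ act on $Y^*$ by fixing $\varnothing$ and by
\[
(yv)^\alpha=y^\alpha v,\qquad (0v)^\beta=0v^\beta,\qquad (ev)^\beta=ev^\alpha,\qquad (yv)^\beta=yv\ \text{ for }y\ne0,e.
\]
We have $\beta=(e*\alpha)(0*\beta)$, so $Z$ centralises both $\alpha$ and $\beta$. Induction on $|v|$ gives $(v*c)^\alpha=v^\alpha*c$ and $(v*c)^\beta=v^\beta*c$, and we let $\tau$ act as $\alpha\beta$. It permutes the first letters in a cycle of length $N$, and following this cycle once shows that
\[
(0v)^{\tau^N}=0v^{\alpha\beta}=0v^\tau.
\]
Both remaining assertions follow by induction on $n$.
\end{proof}

\begin{lemma}\label{lem:pattern}
There is a subset $P\subseteq Y^*$ with the following properties.
\begin{enumerate}
\item[(i)] It contains $0^n$ for all $n\ge0$.
\item[(ii)] The words $\varnothing$ and $0^ne$, for $n\ge0$, lie in all of the sets $P,P^\tau,\ldots,P^{\tau^p}$. Every other word in $Y^*$ lies in exactly $p$ of these $p+1$ sets.
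\end{enumerate}
\end{lemma}

\begin{proof}
We put $\varnothing$ in $P$. Let $n\ge1$ and $M=N^n$. Label the words in $Y^n$ by $0\le j<M$, giving the label $j$ to the image of $0^{n-1}e$ under $\tau^j$. We put a word in $P$ unless its label is congruent to $1$ modulo $p+1$.

The label of $0^n$ is $N^n-N^{n-1}$, which is divisible by $p+1$. This gives (i). Since $M\equiv1$ modulo $p+1$, the labels $1,\ldots,M-1$ split into blocks of $p+1$ consecutive integers, and the omitted labels are exactly the first members of these blocks. Hence a word with non-zero label is missing from exactly one of $P,P^\tau,\ldots,P^{\tau^p}$, and the word with label $0$ is missing from none.
\end{proof}

We now define a homomorphism $s\colon Z\to\widehat E$ by
\[
s(c)=\prod_{v\in P}v*c.
\]
If $c^p=1$, then Lemmata~\ref{lem:cycle} and \ref{lem:pattern}(ii) give the equation
\begin{equation}\label{eq:linear}
s(c)\,s(c)^\tau\cdots s(c)^{\tau^p}=c\,d(c).
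\end{equation}
The next lemma says that this equation determines $s(c)$ in suitable finite quotients.

\begin{lemma}\label{lem:solve}
Let $c\in Z$ with $c^p=1$, let $H\le\widehat E$ contain $E$, $\tau$ and $s(c)$, and let $\phi$ be a homomorphism from $H$ to a finite group. Suppose that $\phi(\tau)$ has $p$-power order, and that $\phi(\tau)$ and $\phi(d(c))$ lie in $\phi(E)$. Then $\phi(s(c))\in\phi(E)$.
\end{lemma}

\begin{proof}
The conjugates of $s(c)$ under $\langle\tau\rangle$ are products of the commuting elements $v*c$, for $v\in Y^*$. So they generate an elementary abelian $p$-group $V$. We regard $\phi(V)$ as an $\mathbb F_p[x]$-module, with $x$ acting as $\phi(\tau)$. Let $f=1+x+\cdots+x^p$, and let $p^m$ be the order of $\phi(\tau)$. On $\phi(V)$ we have
\[
f(x)^{p^m}=f(x^{p^m})=f(1)=1.
\]
By (\ref{eq:linear}), the element $\phi(s(c))$ is thus obtained by applying $f^{p^m-1}$ to $\phi(c\,d(c))$. It therefore lies in $\langle\phi(c\,d(c)),\phi(\tau)\rangle\le\phi(E)$.
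\end{proof}

\subsection{Directed elements as commutators}
We restore the subscripts, writing $P_i$ and $s_i$. For distinct $i,j\in\{1,2,3\}$ and $k\in E$, set
\[
\Delta_{ij}(k)=\prod_{x\in e_j+Y_i}x*k.
\]
The coset $e_j+Y_i$ is invariant under $\alpha_i$ and disjoint from $Y_i$, so $\Delta_{ij}$ is a homomorphism $E\to Z_i\cap E'$. We put
\[
s_{ij}(k)=s_i(\Delta_{ij}(k))=\prod_{w\in S_{ij}}w*k,\qquad\text{where }S_{ij}=\{vx\mid v\in P_i,\ x\in e_j+Y_i\}.
\]
Let $H_0\le\widehat E$ be generated by $E$ and the six subgroups $s_{ij}(E)$. It is finitely generated.

\begin{proposition}\label{pro:key}
The group $H_0$ is admissible, and it contains $d_i(E')$ and $\tau_i$ for $0\le i\le3$. Furthermore, the image of $\tau_i$ in any finite quotient of $H_0$ has $p$-power order.
\end{proposition}

\begin{proof}
Let $\{i,j,l\}=\{1,2,3\}$. In a word from $S_{ij}\cup S_{lj}$, the last letter has $j$th coordinate $1$ and all other letters have $j$th coordinate $0$. So distinct words in this union are incomparable. By Lemma~\ref{lem:pattern}(i), and since $Y_i\cap Y_l=\{0\}$, we have $S_{ij}\cap S_{lj}=\{0^me_j\mid m\ge0\}$. Hence
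\begin{equation}\label{eq:overlap}
[s_{ij}(k),s_{lj}(k')]=d_j([k,k'])\qquad\text{for }k,k'\in E.
\end{equation}
Thus $H_0$ contains $d_j(E')$. As $d_0=d_1$ and $W_6$ maps into $E'$, it contains all four elements $\tau_i$.

Let $\phi$ be a homomorphism from $H_0$ to a finite group. By Lemma~\ref{lem:converge}, there is an $n$ with $\phi(E_n)=1$. Consider $g=0^n*\alpha_j^2\in E_n$. A word $w\in S_{ij}\cup S_{lj}$ is either incomparable with $0^n$ or of the form $0^nxw'$, where the letter $x$ has $j$th coordinate $0$ or $1$. In the first case $g$ commutes with $w*k$. In the second case, conjugation by $g$ replaces $x$ with a letter whose $j$th coordinate is $2$ or $3$. Since $p^2\ge4$, the resulting word is incomparable with every word in $S_{lj}$. Therefore
\[
[s_{ij}(k)^g,s_{lj}(k')]=\prod_{m<n}0^me_j*[k,k'].
\]
As $\phi(g)=1$, comparison with (\ref{eq:overlap}) shows that
\begin{equation}\label{eq:truncate}
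\phi(d_j(k))=\phi\Big(\prod_{m<n}0^me_j*k\Big)\in\phi(E)
\end{equation}
whenever $k$ is a commutator. Both sides of the equality are homomorphisms in $k$, so (\ref{eq:truncate}) holds for all $k\in E'$.

In particular, for $0\le i\le3$, the element $\tau_i$ has the same image under $\phi$ as
\[
\alpha_i\prod_{m<n}0^me_i*\alpha_i\in E.
\]
This element lies in the image of an iterated wreath product of $W_6$, which is a finite $p$-group. So $\phi(\tau_i)$ is an element of $\phi(E)$ of $p$-power order.

Finally, let $u$ be a generator of $E$ of order $p$, and let $c=\Delta_{ij}(u)$. Then $c^p=1$ and $c\in Z_i\cap E'$, so $\phi(d_i(c))\in\phi(E)$ by (\ref{eq:truncate}). Lemma~\ref{lem:solve} yields $\phi(s_{ij}(u))\in\phi(E)$. Hence $\phi(H_0)=\phi(E)$.
\end{proof}

\subsection{Diagonal elements}
We now use the index $i=0$, for which $Y_0$ is the whole alphabet.

\begin{proposition}\label{pro:diagonal}
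Let $b_1,b_2\in E'$ satisfy $b_1^p=b_2^p=1$ and centralise the image of $E\wr_AW_6$. Then, for $b=[b_1,b_2]$,
\[
\prod_{v\in A^*}v*b\in\Gr(E).
\]
\end{proposition}

\begin{proof}
Write $s=s_0$, $\tau=\tau_0$ and $P=P_0$. We have $b_1,b_2\in Z_0\cap E'$, so the group $H_1=\langle H_0,s(b_1),s(b_2)\rangle$ is admissible, by Proposition~\ref{pro:key} and Lemma~\ref{lem:solve}. It contains $\tau$ and $s(b)=[s(b_1),s(b_2)]$, as well as
\[
[s(b_1),s(b_2)^\tau]=\prod_{v\in P\cap P^\tau}v*b.
\]
Lemma~\ref{lem:pattern}(ii) gives $P\cup P^\tau=A^*$, and so
\[
\prod_{v\in A^*}v*b=s(b)\,s(b)^\tau\,[s(b_1),s(b_2)^\tau]^{-1}\in H_1.\qedhere
\]
\end{proof}

\section{Finite-state automorphisms in the hull}

In this section $K\le G$ are as in Theorem~\ref{thm:abstract}, and $W\le\widehat G$ as in Lemma~\ref{lem:W}.

\subsection{Inert automata}
An \emph{automaton over $X^2$} consists of a finite set $\Sigma$ of states, an initial state $q_0$, a transition function $\delta\colon\Sigma\times X^2\to\Sigma$, and a permutation $\pi_q\in W_2$ for each $q\in\Sigma$. It defines an element of $W$ as follows. Read a sequence in $X^{\mathbb N}$ as $y_1y_2\cdots$ with $y_n\in X^2$, put $q_n=\delta(q_{n-1},y_n)$, and apply $\pi_{q_{n-1}}$ to $y_n$ for every $n$. We call the automaton, and the element that it defines, \emph{inert} if
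\[
\pi_q^p=1\quad\text{and}\quad\delta(q,y^{\pi_q})=\delta(q,y)\qquad\text{for all }q\in\Sigma,\ y\in X^2.
\]

Next we cut sequences in $X^{\mathbb N}$ into blocks of nine letters, each written as $hyx$ with $h\in X$, $y\in X^2$ and $x\in A=X^6$. Letting $f\in W$ act on the subsequence formed by the parts $y$, and leaving the other letters fixed, defines an injective homomorphism $\epsilon\colon W\to W$.

\begin{proposition}\label{pro:inert}
If $f\in W$ is inert, then $\epsilon(f)\in\Gr(G)$.
\end{proposition}

\begin{proof}
Take an inert automaton for $f$, and let $E=K^\Sigma$. This group is residually finite and generated by finitely many elements of order $p$. For $x\in A$ and $k=(k_q)_{q\in\Sigma}\in E$, define $x*k\in E'$ by
\[
(x*k)_q=\prod_{h\in X,\ y\in X^2}\iota_{hyx}\big(k_{\delta(q,y)}\big).
\]
We embed $W_6$ in $W_9\le K'$ by letting it act on the last six letters of $X^9$, and then diagonally in $E'$. These maps together define a homomorphism $E\wr_AW_6\to E'$.

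Let $b_1,b_2\in (W_9)^\Sigma\le E'$ be the elements whose $q$-coordinates are
\[
hyx\mapsto(h+1)\,y\,x\qquad\text{and}\qquad hyx\mapsto h\,y^{\pi_q^h}\,x,
\]
respectively. They satisfy $b_1^p=b_2^p=1$ and commute with $W_6$. They also commute with each $x*k$: conjugation permutes the factors of $(x*k)_q$, and inertness ensures that the entries $k_{\delta(q,y)}$ match. The $q$-coordinate of $b=[b_1,b_2]$ is the map
\[
b_q\colon hyx\mapsto h\,y^{\pi_q}\,x.
\]

For a word $w$ made of $n$ blocks, let $q(w)$ be the state reached from $q$ by reading its parts $y$ in order. Induction on $n$ shows that the $q$-coordinate of $\prod_{v\in A^n}v*b$ is
\[
\prod_{w\in X^{9n}}\iota_w\big(b_{q(w)}\big).
\]
For $q=q_0$, denote this element by $g_n$. It applies $\pi_{q_0(w)}$ to the part $y$ of block $n+1$, where $w$ consists of the first $n$ blocks. By inertness, the state $q_0(w)$ is unchanged when $g_0,\ldots,g_{n-1}$ are applied to $w$. Hence $g_0g_1g_2\cdots=\epsilon(f)$ in $W$.

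Let $\rho\colon E\to K\le G$ be the projection onto the $q_0$-coordinate. We have shown that $\widehat\rho$ maps $\prod_{v\in A^*}v*b$ to $\epsilon(f)$. The result follows from Proposition~\ref{pro:diagonal} and Lemma~\ref{lem:hull}(iii).
\end{proof}

\subsection{Arbitrary automata}
We write a sequence in $X^{\mathbb N}$ as $(u_1,z_1)(u_2,z_2)\cdots$, or as $(u,z)$ for short. Let $\nu=\nu(u)$ be the least $n$ with $u_n\ne0$, where $\nu=\infty$ if $u=0$. For $l\in W$, let $l^\circ\in W$ replace $z_n$ with $(z^l)_n$ for all $n\le\nu$ and fix all other letters. Since $l^\circ$ fixes $u$, the map $l\mapsto l^\circ$ is a homomorphism. It is injective, as one sees by taking $u=0$.

\begin{lemma}\label{lem:erase}
If $l\in W$ is finite-state, then $l^\circ$ lies in the subgroup generated by the inert elements.
\end{lemma}

\begin{proof}
Let $\lambda_n$ and $\mu_n$ be the functions in (\ref{eq:labels}) for $l$ and $l^{-1}$ respectively, so that $\mu_n(z^l)=-\lambda_n(z)$. We define $f_1,f_2,f_3\in W$ by making, for all $n$, the substitutions
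\[
f_1\colon u_n\mapsto u_n+\lambda_n(z),\qquad f_2\colon z_n\mapsto z_n+u_n,\qquad f_3\colon u_n\mapsto u_n+\mu_n(z).
\]
Let $f_1^+$ and $f_3^+$ make the same substitutions as $f_1$ and $f_3$, but only for $n>\nu(u)$.

These five elements are inert. For $f_2$ one state suffices. For $f_1$ the states are the sections of $l$; the transitions read only $z_n$, and the permutations add a constant to $u_n$. For $f_1^+$ the state also records whether a non-zero $u_m$ has been read. Until this has happened the permutations are trivial, and afterwards the transitions read only $z_n$. The elements $f_3$ and $f_3^+$ are treated in the same way, using the sections of $l^{-1}$.

It now suffices to check that
\[
f_1f_2f_3=f_1^+\,l^\circ f_2\,f_3^+.
\]
Both sides send $z$ to the sequence $z'$ with $z'_n=z_n+\lambda_n(z)+u_n$. The left-hand side sends $u_n$ to $u_n+\lambda_n(z)+\mu_n(z')$ for all $n$. The right-hand side does the same for $n>\nu$, and fixes $u_n$ for $n\le\nu$. But if $n\le\nu$, then $z'$ and $z^l$ agree in their first $n-1$ letters, so $\mu_n(z')=-\lambda_n(z)$. Thus the two sides agree.
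\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:abstract}]
By Proposition~\ref{pro:branch}, it is enough to prove Theorem~\ref{thm:abstract}. The homomorphism $l\mapsto\epsilon(l^\circ)$ embeds $L$ in $W\le\widehat G$. By Lemma~\ref{lem:erase} and Proposition~\ref{pro:inert}, its image lies in $\Gr(G)$. As $L$ is finitely generated, Lemma~\ref{lem:hull} provides an admissible subgroup $H$ containing this image, and $G\le H$ is a Grothendieck pair.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rigid}]
The group $G$ is a finitely generated infinite $p$-group that is regular branch and just infinite; see \cite{BGS} for the Grigorchuk group, and \cite[Cor.~1.2 and Lem.~3.3]{TU} for torsion multi-EGS groups. So Theorem~\ref{thm:main} applies.

(ii) We recall the construction of Brunner and Sidki \cite{BS}. The congruence subgroup $L$ is finitely generated and acts faithfully on $\mathbb Z_p^r$, which we identify with $(X^r)^{\mathbb N}=X^{\mathbb N}$ through $p$-adic digits. The sections of $z\mapsto zM$ at levels divisible by $r$ are maps $z\mapsto zM+c$, where $c\in\mathbb Z^r$ is bounded in terms of $M$. As $M\equiv1$ modulo $p$, each such map acts on the first $r$ letters as a translation of $\mathbb F_p^r$. Hence $L$ is a finite-state subgroup of $W$, and Theorem~\ref{thm:main} gives the required pair.

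(i) The group $H$ in (ii) is not torsion, so $H\ne G$ and $G$ is not left rigid. All maximal subgroups of $G$ have finite index, by \cite{Per00} for the Grigorchuk group and by \cite{KT} for torsion multi-EGS groups. Thus every proper subgroup of $G$ lies in a proper subgroup of finite index, and is not dense in $\widehat G$. So $G$ is right rigid.
\end{proof}

\section{The size of the hull}

We conclude by showing that, in the pro-$p$ case, an admissible subgroup is determined by a finite system of equations over $G$. The uniqueness argument is the usual one behind Hensel's lemma.

\begin{proof}[Proof of Proposition \ref{pro:countable}]
By Lemma~\ref{lem:hull}(i), it suffices to count admissible subgroups $H=\langle G,h_1,\ldots,h_n\rangle$ of $\widehat G$. Since $H/H'H^p$ is finite, we have $H=GH'H^p$. So $(h_1,\ldots,h_n)$ solves a system
\[
x_i=g_i\,w_i(x_1,\ldots,x_n)\qquad(1\le i\le n),
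\]
where $g_i\in G$ and each $w_i$ is a product of commutators and $p$th powers in the free product of $G$ with the free group on $x_1,\ldots,x_n$.

Let $(D_c)_{c\ge1}$ be the lower $p$-central series of $\widehat G$, with $D_1=\widehat G$. If two tuples agree modulo $D_c$, then the values of each $w_i$ on them agree modulo $D_{c+1}$. By induction, two solutions of the system in $\widehat G$ agree modulo every $D_c$, and so they are equal. There are only countably many such systems, and hence only countably many groups $H$.
\end{proof}

\end{document}
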